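\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Successive Ranks, Higher Cranks and the\\[4pt]
Andrews-Dyson-Rhoades Inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Chen, Ji and Zang proved the conjecture of Andrews,
Dyson and Rhoades that the spt-crank is unimodal, or equivalently, that the rank
of a partition is more concentrated than the crank. We place this comparison in
an infinite family and strengthen it. To the $k$-th successive rank we attach a
$k$-th crank, the difference of the $k$-th parts of two independent partitions.
We show that the $k$-th successive rank is an exact mixture of higher cranks.
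This extends Garvan's moment inequality to every $k$ and every weight $n$. We
then prove that the quotient of the $k$-th rank count by the $k$-th crank count
is strictly decreasing in $m\geq0$ whenever $n-km$ exceeds a constant depending
on $k$. Hence the Andrews-Dyson-Rhoades inequality holds for every successive
rank when $n$ is large. For the classical rank and crank, we describe for large
$n$ the set of all $m$ at which the rank count is the larger one.

\medskip
\noindent{\bf Keywords}: Successive rank, crank, spt-crank, unimodality,
likelihood ratio order, moments.

\medskip
\noindent{\bf AMS Classifications}: 05A17, 11P82, 60E15.

\section{Introduction}

The purpose of this paper is to explain why the rank of a partition is more
concentrated than the crank, and to show that the same holds, in a stronger
form, for all successive ranks. We use the notation
$(a)_n=\prod_{r=0}^{n-1}(1-aq^r)$, and we write $\qb{n}{r}$ for the Gaussian
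coefficient.

The rank is due to Dyson \cite{Dyson} and the crank to Andrews and Garvan
\cite{AG}. Let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank $m$
and with crank $m$, with the usual convention for the crank at $n=1$. Let
$N_S(m,n)$ be the spt-crank counts of Andrews, Garvan and Liang \cite{AGL}. The
following theorem was conjectured by Andrews, Dyson and Rhoades \cite{ADR}, who
also showed that its two forms are equivalent. It was proved by Chen, Ji and
Zang \cite{CJZ}.

\begin{thm}[\cite{CJZ}]\label{cjz}
For $m,n\geq0$, we have $N_S(m,n)\geq N_S(m+1,n)$. Equivalently,
$\sum_{|l|\leq m}N(l,n)\geq\sum_{|l|\leq m}M(l,n)$.
\end{thm}

Let $\lambda'$ be the conjugate of $\lambda$, and fix $k\geq1$. If the Durfee
square of $\lambda$ has size at least $k$, the $k$-th successive rank of Atkin
\cite{Atkin} is $\lambda_k-\lambda'_k$. Otherwise we define it to be $0$. Let
$N^{(k)}(m,n)$ count the partitions of $n$ whose $k$-th successive rank is $m$,
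and put
\[
R_k(z)=\sum_{m,n}N^{(k)}(m,n)z^mq^n .
\]
We define the $k$-th crank by
\begin{equation}\label{defC}
\begin{split}
C_k(z)=\sum_{m,n}M^{(k)}(m,n)z^mq^n
&=(q)_\infty\sum_{\lambda,\mu}z^{\lambda_k-\mu_k}q^{|\lambda|+|\mu|}\\
&=\frac{(q^k)_\infty}{(q)_{k-1}(zq^k)_\infty(q^k/z)_\infty}.
\end{split}
\end{equation}
For $k=1$ this is Garvan's description \cite{Garvan88} of the crank by vector
partitions, so $N^{(1)}=N$ and $M^{(1)}=M$. If $0<q<1$ and a partition $\lambda$
is chosen with probability proportional to $q^{|\lambda|}$, then the $k$-th
crank arises from $\lambda_k-\lambda_k'$ when $\lambda'$ is replaced by an
independent copy. From this point of view, Theorem~\ref{cjz} is a correlation
inequality.

We define the $k$-th spt-crank by
\begin{equation}\label{defS}
\sum_{m,n}N_S^{(k)}(m,n)z^mq^n=\frac{R_k(z)-C_k(z)}{(1-z)(1-z^{-1})}.
\end{equation}
By \cite{AGL}, we have $N_S^{(1)}=N_S$. As an example,
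$N_S^{(2)}(m,4)=1,4,1$ for $m=-1,0,1$. All these counts are even functions of
$m$.

Our main result compares the two distributions in the likelihood ratio order.

\begin{thm}\label{mlr}
For each $k\geq1$ there is a constant $c_k$ such that, if $m\geq0$ and
$n-km\geq c_k$, then the four counts below are positive and
\[
\frac{N^{(k)}(m+1,n)}{M^{(k)}(m+1,n)}<\frac{N^{(k)}(m,n)}{M^{(k)}(m,n)} .
\]
\end{thm}

Both counts vanish for $km>n$, so only a bounded number of values of $m$ are
left out. Some must be left out, since $M(n-1,n)=0$ for $n\geq2$. We derive the
following two consequences.

\begin{thm}\label{adr}
For each $k\geq1$, all sufficiently large $n$ and all $m\geq0$, we have
\[
N_S^{(k)}(m,n)\geq N_S^{(k)}(m+1,n)\geq0 .
\]
Equivalently, $\sum_{|l|\leq m}N^{(k)}(l,n)\geq\sum_{|l|\leq m}M^{(k)}(l,n)$ for
all $m\geq 0$.
\end{thm}

\begin{thm}\label{cross}
For each $k\geq1$ and all sufficiently large $n$, there is an integer
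\[
m_0=\frac{\sqrt{6n}}{\pi}\operatorname{arccosh}\Big(1+\frac1k\Big)+O(1)
\]
such that, in the range $k|m|\leq n-c_k$, we have $N^{(k)}(m,n)>M^{(k)}(m,n)$ if
and only if $|m|\leq m_0$. For $k=1$ and arbitrary $m$, we have $N(m,n)>M(m,n)$
if and only if $|m|\leq m_0$ or $|m|=n-1$.
\end{thm}

Behind these inequalities lies an exact identity. Let $s_k(\lambda)$ be the
$k$-th smallest among the parts of $\lambda$ that are at least $k$, counted with
multiplicity. Put $s_k(\lambda)=\infty$ if there are fewer than $k$ such parts.
Thus $s_1(\lambda)$ is the smallest part. We set $(q)_\infty C_\infty(z)=1$.

\begin{thm}\label{mix}
For $k\geq1$, we have
\[
R_k(z)=(q)_\infty\sum_\lambda q^{|\lambda|}\,C_{s_k(\lambda)}(z).
\]
\end{thm}

So the $k$-th successive rank is a mixture of cranks of order at least $k$. For
$k=1$ the identity is a rearrangement of the formula of \cite{AGL} for the
spt-crank. Since cranks of higher order are more concentrated, we obtain two
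results that need no size condition.

\begin{thm}\label{exact}
Let $k\geq1$.
\begin{itemize}
\item[(1)] For $j\geq1$ and $n\geq k$, we have
$\sum_m m^{2j}M^{(k)}(m,n)>\sum_m m^{2j}N^{(k)}(m,n)$.
\item[(2)] For $0<q<1$, the quotient
$\sum_nN^{(k)}(m,n)q^n\big/\sum_nM^{(k)}(m,n)q^n$ is nonincreasing in $m\geq0$.
\end{itemize}
\end{thm}

The case $k=1$ of (1) is the inequality of Garvan \cite{Garvan11}, and our
deduction of (1) follows his use of positive expansions in $z+z^{-1}-2$.

The asymptotic shapes of the crank and the rank were found by Bringmann and
Dousse \cite{BD} and by Dousse and Mertens \cite{DM}. Zhou \cite{Zhou} proved
eventual log-concavity of these statistics by means of uniform asymptotic
expansions, and Mao, Shi and Zhu \cite{MSZ} and Mao and Shi \cite{MS} proved
conjectures on their log-concavity with explicit ranges. Our analysis is of the
same kind as Zhou's, and it uses Wright's version of the circle method
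\cite{Wright}. The results just cited treat one distribution at a time, while
Theorem~\ref{mlr} compares two distributions with the same leading asymptotics.
As far as we know, it is new even for $k=1$.

We fall short of a full generalization of Theorem~\ref{cjz}. That theorem holds
for every $n$. We prove Theorem~\ref{adr} only for large $n$, and we have not
computed the thresholds. For $k\geq2$, we do not know whether it holds for all
$n$.

In Section 2 we prove Theorem~\ref{mix}. Section 3 gives the generating
functions for fixed $m$. Theorem~\ref{mlr} is proved in Section 4 for small $m$
and in Section 5 for large $m$. Section 6 contains the proofs of
Theorems~\ref{adr} and \ref{cross}, and Section 7 that of Theorem~\ref{exact}.
Implied constants may depend on $k$ and on the fixed parameters $h$ and $K$
introduced below. The letters $c$ and $B$ denote positive constants that may
change from line to line.

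\section{Proof of Theorem \ref{mix}}

Put
\[
P=\frac1{(q)_\infty},\qquad u=(1-z)(1-z^{-1}),\qquad y_r=\frac{q^r}{(1-q^r)^2}.
\]
Since $(1-zq^r)(1-q^r/z)=(1-q^r)^2(1+uy_r)$, definition \eqref{defC} reads
\begin{equation}\label{defZ}
C_r=PZ_r,\qquad
Z_r=\prod_{l\geq r}\frac1{1+uy_l}
=\frac{(q^r)_\infty^2}{(zq^r)_\infty(q^r/z)_\infty},\qquad Z_\infty=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mix}]
We have $s_k(\lambda)=\infty$ exactly when the Durfee square of $\lambda$ has
size less than $k$. Such a partition contributes $q^{|\lambda|}$ to both sides.

Consider the partitions with $\lambda_k=k+a$ and $\lambda_k'=k+b$, where
$a,b\geq0$. Each consists of a $k\times k$ square, a partition with $k$ rows and
last row $a$ to its right, a partition with $k$ columns and last column $b$
below it, and a partition inside an $a\times b$ rectangle. So the remaining part
of $R_k(z)$ is
\begin{equation}\label{mainpart}
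\frac{q^{k^2}}{(q)_{k-1}^2}\sum_{a,b\geq0}z^{a-b}q^{k(a+b)}\qb{a+b}{a}.
\end{equation}

A partition with $s_k(\lambda)=r<\infty$ consists of arbitrary parts less than
$k$, exactly $k-1$ parts in $[k,r]$, one part $r$, and arbitrary parts at least
$r$. The generating function of these partitions is
\[
V_r=\frac{q^{k(k-1)+r}}{(q)_{k-1}(q^r)_\infty}\qb{r-1}{k-1}.
\]
Euler's identity $1/(x)_\infty=\sum_{a\geq 0}x^a/(q)_a$ gives
\[
V_rZ_r=\frac{q^{k(k-1)}(q)_\infty}{(q)_{k-1}^2}
\sum_{a,b\geq0}\frac{z^{a-b}}{(q)_a(q)_b}\cdot\frac{q^{r(a+b+1)}}{(q)_{r-k}} .
\]
By the same identity, the last factor sums over $r\geq k$ to
$q^{k(a+b+1)}/(q^{a+b+1})_\infty$. Hence $\sum_{r\geq k}V_rZ_r$ equals
\eqref{mainpart}, as required.
\end{proof}

\section{The generating functions for fixed $m$}

For integers $h,m\geq0$, define $F_h(m,n)$ by
\begin{equation}\label{defF}
\sum_nF_h(m,n)q^n
=P\sum_{j\geq k}(-1)^{j-k}q^{hj^2+mj+\binom{j-k+1}2}(1-q^j)
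\qb{j-1}{k-1}\qb{j+k-1}{k-1}.
\end{equation}

\begin{pro}\label{fixed}
We have $M^{(k)}(m,n)=F_0(m,n)$ for $m\geq0$, and $N^{(k)}(m,n)=F_1(m,n)$ for
$m\geq k$. For $0\leq m<k$ and $n\geq 1$, we have
$N^{(k)}(m,n)=F_1(m,n)+O(n^B)$.
\end{pro}

\begin{proof}
For $m\in\mathbb Z$, let
\[
g_a(m)=\sum_{j\geq1}(-1)^{j-1}q^{aj^2+mj}(q^{-j/2}-q^{j/2}).
\]
The classical formulas for the crank and the rank \cite{Garvan88,ASD} state that
\[
C_1(z)=P\sum_{m\in\mathbb Z}g_{1/2}(|m|)z^m,\qquad
R_1(z)=1+P\sum_{m\in\mathbb Z}g_{3/2}(|m|)z^m .
\]
Let $\Pi(z)=\prod_{r<k}(1+uy_r)=\sum_{|l|<k}\pi_lz^l$, so that $\pi_l=\pi_{-l}$.
By \eqref{defZ}, $C_k=\Pi C_1$.

If the Durfee square of $\lambda$ has size $d\geq k$, then $\lambda_k-d$ is the
number of columns of height at least $k$ to the right of the square, and
similarly for $\lambda_k'-d$. Thus
\[
R_k(z)=\sum_{d\geq0}\frac{q^{d^2}}{(q)_d^2}\prod_{r=k}^d\frac1{1+uy_r}.
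\]
The terms with $d\geq k$ cancel in $R_k-\Pi R_1$. This difference is therefore a
Laurent polynomial in $z$ of degree less than $k$. Its coefficients, like the
$\pi_l$, are polynomials in $q$ divided by products of factors $1-q^r$, so their
Taylor coefficients grow at most polynomially.

It remains to evaluate $P\sum_l\pi_lg_a(|m-l|)$ for $a=1/2$ and $a=3/2$. For
$m\geq k-1$ the absolute value may be dropped. For smaller $m$ we use
\[
g_a(r)-g_a(-r)=\sum_{j\in\mathbb Z}(-1)^{j-1}q^{aj^2+rj}(q^{-j/2}-q^{j/2}).
\]
By Jacobi's triple product identity, this is zero for $a=1/2$, and it is
$(q)_\infty$ times a Laurent polynomial in $q$ for $a=3/2$. So dropping the
absolute value causes no error for the crank, and an error $O(n^B)$ for the
rank. Finally,
\begin{equation}\label{piform}
\sum_l\pi_lg_a(m-l)=\sum_{j\geq1}(-1)^{j-1}q^{aj^2+mj}(q^{-j/2}-q^{j/2})
\prod_{r<k}\Big(1-\frac{y_r}{y_j}\Big).
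\end{equation}
The terms with $j<k$ vanish, and
\[
\frac{y_r}{y_j}-1=q^{r-j}\,\frac{(1-q^{j-r})(1-q^{j+r})}{(1-q^r)^2}.
\]
Hence \eqref{piform} with $a=h+\frac12$ is the sum in \eqref{defF}.
\end{proof}

We shall compare $F_{h+1}$ with $F_h$ for an arbitrary fixed $h$. For $k=1$ and
$n\geq1$, the numbers $F_h(m,n)$ are the counts of Garvan's $(h+1)$-rank
\cite{Garvan94}. So Propositions~\ref{central} and \ref{tail} also order these
statistics by likelihood ratio.

\section{Proof of Theorem \ref{mlr} for small $m$}

In this section we fix $h$ and $K>0$, and we write
\[
a=h+\tfrac12,\qquad t=\frac{\pi}{\sqrt{6n}},\qquad x=mt,\qquad
\tau=\tanh(x/2).
\]
Our aim is the following estimate.

\begin{pro}\label{central}
Let $n$ be large and $0\leq x\leq K\log n$. Then $F_h(m,n)$ and $F_{h+1}(m,n)$
exceed $e^{\sqrt n}$, and $\delta(m)=\log\big(F_{h+1}(m,n)/F_h(m,n)\big)$
satisfies
\begin{align}
\delta(m)&=t\big(k(k+\tfrac12)(1-\tau^2)-k^2\big)+O(t^2(1+x)^B),\label{del1}\\
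\delta(m+1)-\delta(m)&\leq-ct^3.\label{del2}
\end{align}
\end{pro}

Put $q=e^{-s}$. By \eqref{piform}, the series \eqref{defF} equals $P\,\Theta(s)$,
where
\begin{gather*}
\Theta(s)=\sum_{j\geq k}(-1)^{j-k}e^{-s(aj^2+mj)}w(j,s),\\
w(\zeta,s)=2\sinh\frac{\zeta s}2\prod_{r=1}^{k-1}
\frac{\sinh\frac{(\zeta-r)s}2\,\sinh\frac{(\zeta+r)s}2}{\sinh^2\frac{rs}2}.
\end{gather*}
Let $\kappa(\zeta)=\zeta\prod_{r<k}(\zeta^2/r^2-1)$. We have a Taylor expansion
\begin{equation}\label{taylor}
\frac{e^{-sa\zeta^2}w(\zeta,s)}{s\,\kappa(\zeta)}=\sum_{r\geq0}Q_r(\zeta^2)s^r,
\end{equation}
where the $Q_r$ are polynomials. The first three are $1$, $-a\zeta^2$ and
$\frac12a^2\zeta^4+E(\zeta^2)$, with $E$ independent of $a$. By the binomial
theorem, for $\operatorname{Re}X>0$,
\begin{equation}\label{deff}
f(X):=\frac{(2k-1)!}{(k-1)!^2}\Big(2\cosh\frac X2\Big)^{-2k}
=\sum_{j\geq k}(-1)^{j-k}\kappa(j)e^{-jX}.
\end{equation}
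We write $\partial$ for differentiation.

\begin{lem}\label{theta}
Uniformly for real $m\geq0$ and small $s$ with $|\arg s|\leq\pi/8$, we have
\[
\Theta(s)=\sum_{r=0}^3s^{r+1}\big(Q_r(\partial^2)f\big)(ms)
+O\big(|s|^5e^{-km\operatorname{Re}s}\big).
\]
\end{lem}

\begin{proof}
By continuity we may assume $m>0$. Let
\[
\rho(\zeta)=e^{-sa\zeta^2}w(\zeta,s)-s\kappa(\zeta)\sum_{r\leq3}Q_r(\zeta^2)s^r .
\]
We first show that $\rho(\zeta)=O(|s|^5|\zeta|^{2k+7})$ for $|\zeta|\geq k$ and
$|\arg\zeta|\leq\pi/8$. The left side of \eqref{taylor} is analytic and uniformly
bounded in the disc $|s|\leq2|\zeta|^{-2}$. So Cauchy's estimates give the claim
when $|s\zeta^2|\leq1$, and they also give $Q_r(\zeta^2)=O(|\zeta|^{2r})$. When
$|s\zeta^2|>1$, we have $\operatorname{Re}(s\zeta^2)\geq c|s\zeta^2|$. The left
side of \eqref{taylor} is then $O(\exp(B|s\zeta|-c|s\zeta^2|))=O(1)$, and the
claim follows again.

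By \eqref{deff}, the error in the lemma is
$\sum_{j\geq k}(-1)^{j-k}\rho(j)e^{-jms}$. The term $j=k$ has the required size.
By the residue theorem, the other terms add up to
\[
\pm\frac1{2i}\int\frac{\rho(\zeta)e^{-\zeta ms}}{\sin\pi\zeta}\,d\zeta,
\]
taken along the two rays from $k+\frac12$ with arguments $\pm\pi/8$. On these
rays $|e^{-\zeta ms}|\leq e^{-km\operatorname{Re}s}$, and $1/\sin\pi\zeta$ decays
exponentially. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{central}]
With $s=t+iv$, Cauchy's formula gives
\[
F_h(m,n)=\frac1{2\pi}\int_{-\pi}^{\pi}P(e^{-s})\Theta(s)e^{ns}\,dv .
\]
By \eqref{defF}, $\Theta(s)=O(t^{-B})$ on this segment, uniformly in $m$. From
$\log P(q)=\sum_{l\geq1}q^l/(l(1-q^l))$ we get
\[
\frac{|P(q)|}{P(|q|)}\leq\exp\Big(\frac{|q|}{|1-q|}-\frac{|q|}{1-|q|}\Big)
\leq\exp(-ct^{-1/3})\qquad(t^{4/3}\leq|v|\leq\pi).
\]
For $|v|\leq t^{4/3}$, the transformation law of the eta function gives
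\[
P(e^{-s})=\sqrt{\frac s{2\pi}}\,\exp\Big(\frac{\pi^2}{6s}-\frac s{24}\Big)
\big(1+O(e^{-c/t})\big).
\]
Let $\omega(s)=(s/2\pi)^{3/2}\exp(\pi^2/(6s)+(n-\frac1{24})s)$, and define
\[
A=\int_{|v|\leq t^{4/3}}\omega\,dv,\qquad
\av g=\frac1A\int_{|v|\leq t^{4/3}}g\,\omega\,dv .
\]
Write $s=t(1+\sigma)$, so that $\sigma$ is purely imaginary and
\[
\frac{\pi^2}{6s}+ns=\frac{\pi^2}{6t}\Big(2+\frac{\sigma^2}{1+\sigma}\Big).
\]
Laplace's method shows that $A$ is real with $A\asymp t^3e^{\pi^2/(3t)}$, and
that $\int|\sigma|^l|\omega|\,dv=O(t^{l/2}A)$. It also shows that $\av{\sigma^l}$
has an asymptotic expansion in the powers $t^r$ with integers $r\geq l/2$. In
particular, for a real constant $\mu$,
\[
\av\sigma=\mu t+O(t^2),\qquad \av{\sigma^2}=-2\nu t+O(t^2),\qquad
\nu=\frac3{2\pi^2}.
\]
The number $A$ depends on neither $h$ nor $m$, and
\[
F_h(m,n)=A\big(\av{\Theta(s)/s}+O(\exp(-ct^{-1/3}))\big).
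\]
The last error is negligible, because $f(x)\asymp e^{-kx}\geq n^{-kK}$.

Now apply Lemma~\ref{theta} with $ms=x+x\sigma$, and expand each derivative of
$f$ in powers of $\sigma$ through $\sigma^7$. As $|x\sigma|=o(1)$, the remainders
are $O(|x\sigma|^8e^{-kx})$. We obtain
\begin{equation}\label{expansion}
F_h(m,n)=Af(x)\big(1+tG_1+t^2G_2+t^3G_3+O(t^4(1+x)^B)\big).
\end{equation}
Each $G_r$ is a linear combination of functions $x^lf^{(l+2l')}(x)/f(x)$. Since
$f'/f=-k\tau$ and $\tau'=(1-\tau^2)/2$, each $G_r$ is a polynomial in $x$ and
$\tau$, and an even function of $x$. With $\mathcal L=\mu x\partial-\nu
x^2\partial^2$, the first two are given by
\begin{align*}
fG_1&=\mathcal Lf-af'',\\
fG_2&=(\text{terms free of }a)-a\big(\mathcal Lf''+\mu f''-2\nu xf'''\big)
+\tfrac12a^2f''''.
\end{align*}
The lower bound in the proposition follows from \eqref{expansion}, since
$\pi^2/(3t)=\pi\sqrt{2n/3}$.

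Taking logarithms in \eqref{expansion} for $a$ and for $a+1$, we find
\[
\delta(m)=tD_1(x)+t^2D_2(x)+t^3D_3(x)+O(t^4(1+x)^B).
\]
Here the $D_r$ are even functions of $x$ that are polynomials in $x$ and $\tau$,
and
\begin{align*}
D_1&=-\frac{f''}f=k(k+\tfrac12)(1-\tau^2)-k^2,\\
D_2&=-\frac{\mathcal Lf''}f+\frac{\mathcal Lf}f\,\frac{f''}f-\mu\frac{f''}f
+2\nu x\frac{f'''}f
+(a+\tfrac12)\Big(\frac{f''''}f-\Big(\frac{f''}f\Big)^2\Big).
\end{align*}
This proves \eqref{del1}.

Setting $\tau=1$ turns $f^{(l)}/f$ into $(-k)^l$, and so it turns $D_2$ into
$-\mu k^2-2\nu k^3x$. Hence
\[
D_1'(x)=-k(k+\tfrac12)\tau(1-\tau^2),\qquad
D_2'(x)=-2\nu k^3+O((1+x)^Be^{-x}).
\]
For $0\leq x\leq1$, we have $D_1'\leq-cx$, while $D_2'=O(x)$ because $D_2$ is
even. Thus $tD_1'+t^2D_2'\leq-ctx$ in this range. For $1\leq x\leq K\log n+1$, we
have $D_1'\leq-ce^{-x}$, which absorbs the error term of $tD_2'$. Thus
$tD_1'+t^2D_2'\leq-2\nu k^3t^2$ in this range. Integrating over $[x,x+t]$, we
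conclude that
\[
\delta(m+1)-\delta(m)\leq-ct^3+O(t^4(1+x)^B).
\]
Since $x\leq K\log n$, this gives \eqref{del2}.
\end{proof}

\section{Proof of Theorem \ref{mlr} for large $m$}

For large $m$, the first term of \eqref{defF} is dominant.

\begin{pro}\label{tail}
There is a constant $K_0$ with the following property. If $y=n-km$ is large and
$m\geq K_0\sqrt y\log y$, then $F_h$ and $F_{h+1}$ are positive at $(m,n)$ and
$(m+1,n)$, and
\[
\log\frac{F_{h+1}(m+1,n)F_h(m,n)}{F_h(m+1,n)F_{h+1}(m,n)}
=-\frac{\pi k^3}{2\sqrt6}\,y^{-3/2}+O(y^{-2}).
\]
\end{pro}

\begin{proof}
The term $j=k$ of \eqref{defF} contributes $H(y-hk^2)$, where
\[
\sum_yH(y)q^y=P\,(1-q^k)\qb{2k-1}{k-1}.
\]
Let $p(y)$ be the partition function. Then $H(y)$ is a fixed positive linear
combination of differences $p(y-e)-p(y-e-k)$. By the Hardy-Ramanujan formula
\cite[Chapter 5]{Andrews}, $y\,e^{-\pi\sqrt{2y/3}}p(y)$ has an asymptotic
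expansion in powers of $y^{-1/2}$, with a positive constant term. Therefore
\begin{equation}\label{logH}
\log H(y)=\pi\sqrt{2y/3}-\tfrac32\log y+\sum_{r=0}^3b_ry^{-r/2}+O(y^{-2})
\end{equation}
for some constants $b_r$.

Only $O(\sqrt y)$ terms with $j>k$ contribute to $F_h(m,n)$, and none does if
$m>y$. Each contributes $O(j^{2k}p(y-m))$. For $m\leq y$, the bound
$p(l)\leq e^{\pi\sqrt{2l/3}}$ gives
\[
p(y-m)\leq\exp\Big(\pi\sqrt{2y/3}-\frac{\pi m}{\sqrt{6y}}\Big).
\]
So for $K_0$ large enough,
\[
F_h(m,n)=H(y-hk^2)\big(1+O(y^{-2})\big).
\]
The same holds with $h+1$ in place of $h$, and with $m+1$ in place of $m$. Up to
$O(y^{-2})$, the logarithm in the proposition is thus the second difference of
$\log H$ with steps $k$ and $k^2$. By \eqref{logH}, this has the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mlr}]
Take $h=0$, and let $y=n-km$ be large. If $m\geq K_0\sqrt y\log y$, then
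$m\geq k$, and the assertion follows from Propositions~\ref{fixed} and
\ref{tail}. Otherwise $y\leq n\leq2y$, so $mt\leq K\log n$ for a fixed $K$, and we
use \eqref{del2}. For $m<k$, the error $O(n^B)$ in Proposition~\ref{fixed} changes
$\delta(m)$ by $O(n^Be^{-\sqrt n})=o(t^3)$, which does not affect the sign.
\end{proof}

\section{Proofs of Theorems \ref{adr} and \ref{cross}}

\begin{proof}[Proof of Theorem \ref{adr}]
For $m\geq0$, let $T(m)=\sum_{l>m}\big(M^{(k)}(l,n)-N^{(k)}(l,n)\big)$. Both
statistics are symmetric and have total count $p(n)$. So \eqref{defS} gives
\begin{equation}\label{Tm}
N_S^{(k)}(m,n)-N_S^{(k)}(m+1,n)=T(m)
=\frac12\sum_{|l|\leq m}\big(N^{(k)}(l,n)-M^{(k)}(l,n)\big).
\end{equation}
As $N_S^{(k)}(m,n)=0$ for large $m$, it suffices to show that $T(m)\geq0$.

For $m\geq k$, Proposition~\ref{fixed} shows that $T(m)$ is the coefficient of
$q^n$ in
\[
P\sum_{j\geq k}(-1)^{j-k}q^{(m+1)j+\binom{j-k+1}2}(1-q^{j^2})
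\qb{j-1}{k-1}\qb{j+k-1}{k-1}.
\]
Let $m_1=\lfloor(n-c_k)/k\rfloor$. If $n$ is large and $m\geq m_1$, then
$(m+1)(k+1)>n$, so only the term $j=k$ contributes. Since $P(1-q^{k^2})$ has
nonnegative coefficients, we get $T(m)\geq0$.

Now let $m<m_1$. By Theorem~\ref{mlr}, there are two cases. If
$N^{(k)}(m,n)\geq M^{(k)}(m,n)$, then $N^{(k)}(l,n)\geq M^{(k)}(l,n)$ for
$|l|\leq m$, and $T(m)\geq0$ by \eqref{Tm}. Otherwise
$N^{(k)}(l,n)<M^{(k)}(l,n)$ for $m<l\leq m_1$, and $T(m)\geq T(m_1)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
By Theorem~\ref{mlr}, the values $0\leq m\leq m_1$ with
$N^{(k)}(m,n)>M^{(k)}(m,n)$ form an initial segment. The coefficient of $t$ in
\eqref{del1} has a simple zero where $\cosh^2(x/2)=1+1/(2k)$, that is, at
$x_0=\operatorname{arccosh}(1+1/k)$, and it changes there from positive to
negative. So the segment ends at an integer $m_0$ with $m_0t=x_0+O(t)$.

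Let $k=1$ and $m>m_1$, and put $y=n-m$. Let $d(y)=p(y)-p(y-1)$, which counts the
partitions of $y$ without ones. For large $n$, \eqref{defF} gives $M(m,n)=d(y)$
and $N(m,n)=d(y-1)$. Adding one to the largest part shows that $d(y-1)\leq d(y)$
for $y\geq2$. This inequality is trivial for $y\leq0$, while $d(0)=1>0=d(1)$.
Hence $m=n-1$ is the only further value with $N(m,n)>M(m,n)$.
\end{proof}

\section{Connection to Garvan's inequality}

We finish by deducing Theorem~\ref{exact} from Theorem~\ref{mix}. The second
part uses the variation diminishing property of geometric sequences
\cite{Karlin}, which we prove in the form needed.

\begin{proof}[Proof of Theorem \ref{exact}]
(1) Let $W_r=\sum_{s_k(\lambda)>r}q^{|\lambda|}$. By \eqref{defZ}, we have
$Z_{r+1}-Z_r=uy_rZ_r$. Theorem~\ref{mix} therefore gives
\[
C_k-R_k=\sum_\lambda q^{|\lambda|}\big(Z_k-Z_{s_k(\lambda)}\big)
=-u\sum_{r\geq k}W_ry_r\prod_{l\geq r}\frac1{1+uy_l}.
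\]
Put $z=e^\xi$. Then $-u=2\cosh\xi-2$ has a positive coefficient at each
$\xi^{2j}$ with $j\geq1$, and no other terms. So every summand on the right has
nonnegative coefficients as a series in $\xi$ and $q$. The series $W_ky_k$ has a
positive coefficient at each $q^n$ with $n\geq k$. Indeed, $y_1$ has this
property, and for $k\geq2$ the series $W_k$ counts all partitions into ones.
Comparing coefficients of $\xi^{2j}q^n$ proves (1).

(2) Fix $0<q<1$, and let $f_r(m)$ be the coefficient of $z^m$ in the Laurent
expansion of $Z_r$ on $|z|=1$. Then $f_r=f_{r+1}*\gamma_r$, where $*$ denotes
convolution and
\[
\gamma_r(m)=\frac{1-q^r}{1+q^r}\,q^{r|m|}.
\]
For finite $r$, the sequence $f_r$ is positive and even. The sequence $f_\infty$
is the unit mass at $0$.

Call a bounded real sequence on $\mathbb Z$ \emph{admissible} if it has no three
terms, in increasing order of index, with signs $+,-,+$. Admissibility is
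preserved by reflection and by bounded pointwise limits. It is also preserved by
the map sending $\alpha$ to $\beta(m)=\sum_{l\geq0}\theta^l\alpha(m-l)$, where
$0<\theta<1$. To see this, note that the numbers $\theta^{-m}\beta(m)$ are the
partial sums of $\theta^{-m}\alpha(m)$. If these partial sums have signs $+,-,+$,
then so do three of the terms. Hence convolution with $\gamma_l$ preserves
admissibility.

For $b>0$, the sequence $f_\infty-b\gamma_r$ is admissible, since it can be
positive only at $0$. Convolving with $\gamma_{r+1},\gamma_{r+2},\dots$, we see
that $f_{r+1}-bf_r$ is admissible. Suppose that $f_{r+1}/f_r$ were larger at
$m+1$ than at $m$, for some $m\geq0$. For $b$ between the two values, the
sequence $f_{r+1}-bf_r$ would have signs $+,-,+$ at $-m-1,m,m+1$, a
contradiction.

Thus $f_{r+1}/f_r$ is nonincreasing on $m\geq0$. So is $f_r/f_k$ for
$k\leq r\leq\infty$. By Theorem~\ref{mix}, the quotient in (2) equals
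\[
(q)_\infty\sum_\lambda q^{|\lambda|}\,\frac{f_{s_k(\lambda)}(m)}{f_k(m)},
\]
which is therefore nonincreasing as well.
\end{proof}

\end{document}
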